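\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\allowdisplaybreaks

\begin{document}

\title[Mixing for the stochastic bidomain model]
{Exponential mixing for the cardiac bidomain model with noise at five electrodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

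\begin{abstract}
The stochastic bidomain equations of cardiac electrophysiology are known to be well posed and to have invariant measures. We determine their long-time behaviour without assuming that the dynamics is contractive. If the two conductivity tensors have unequal anisotropy ratios, then five generic white-noise currents, injected in an arbitrarily small ball, make the three-dimensional model uniquely ergodic and exponentially mixing, whatever their amplitude. This holds for the FitzHugh--Nagumo membrane and for a general class of conductance-based membranes with any number of gates or Markov channel states. It can fail when the anisotropy ratios are equal. No bracket condition is imposed on the gating variables. Instead, we show that an adjoint solution which the noise cannot detect solves the equation of a passive membrane, and therefore decays.
\end{abstract}

\maketitle
\tableofcontents

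\section{Introduction}

\subsection{Background}
Electrical signals in the heart are carried by currents through voltage-gated ion channels, whose mathematical description goes back to Hodgkin and Huxley \cite{HH}. At the scale of the tissue, the reference model is the bidomain system of Tung \cite{Tung,CPS}. The channels open and close at random, and the heart lies in a fluctuating electrical environment \cite{GS,Lerma}. To account for such effects, Bendahmane and Karlsen \cite{BK} added Wiener forcing to the bidomain equations and studied existence and uniqueness on finite time intervals. Strong solutions were later constructed in \cite{HHS,KMS}.

The natural next question is what the noise does over long times. Deterministic excitable tissue can support several coexisting regimes, such as rest and reentry. Does noisy tissue forget the regime in which it started, so that its statistics are a property of the tissue and the noise alone?

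Hieber, Misiats and Stanzhytskyi \cite{HMS} constructed invariant measures for the stochastic bidomain model and gave sufficient conditions for uniqueness. Their support was studied in \cite{KMS}. Related uniqueness results concern the FitzHugh--Nagumo system \cite{BM} and a nonlocal membrane model with small Lipschitz constants \cite{GMMP}. As far as we know, the results available for the bidomain model rest on dissipativity assumptions that force two solutions with the same noise to approach each other, which rules out coexisting regimes. We make no such assumption.

\subsection{Deterministic bidomain equations}
Let $\Om\subset\R^3$ be the tissue, $u_i,u_e$ the intracellular and extracellular potentials, and $v=u_i-u_e$. Let $M_i,M_e$ be the conductivity tensors and write $L_j=\nabla\cdot(M_j\nabla\,\cdot\,)$. In scaled units, with an extracellular stimulus $J$,
\begin{equation}\label{det}
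\begin{aligned}
&\partial_tv-L_iu_i+I(v,w)=0,\\
&\partial_tv+L_eu_e+I(v,w)=-J,\qquad \partial_tw=H(v,w).
\end{aligned}
\end{equation}
Here $I$ is the ionic current and $w$ collects the gating variables. Subtracting the first two equations gives $-(L_i+L_e)u_e=L_iv+J$. Eliminating $u_e$ then gives
\begin{equation}\label{virtual}
\partial_tv+Av+I(v,w)=g_J,\qquad g_J=L_i\phi_J,\qquad -(L_i+L_e)\phi_J=J,
\end{equation}
where $A$ is the nonlocal bidomain operator \cite{BCP}.

If $M_e$ is a constant multiple of $M_i$ (the monodomain case), then $g_J$ is a multiple of $J$, and the stimulus acts only where it is applied. If the anisotropy ratios are unequal, then $g_J$ extends beyond the support of $J$. This is the \emph{virtual electrode} effect \cite{SRW}. It is the feature of the bidomain model that we exploit.

\subsection{Stochastic model \& main results}
We take $J\,dt=\sum_{k=1}^mJ_k(x)\,dB_k(t)$, where the $B_k$ are independent Brownian motions and the $J_k$ are supported in a small ball. There is no other randomness. The noise is thus finite dimensional, localized in space, and absent from the gating equations.

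Our main result, Theorem \ref{thm:el}, states that for unequal anisotropy ratios, $m\ge5$ and generic $J_k$, there is exactly one invariant measure, and it attracts the law of every solution at an exponential rate. The same currents work for every amplitude and for every membrane model in our class. The proof goes through a criterion, Theorem \ref{thm:mix}, which holds for bounded measurable conductivities and mixed boundary conditions as in \cite{BK}. Theorem \ref{thm:mono} shows that the hypothesis on the anisotropy cannot be dropped.

The theory of Hairer and Mattingly \cite{HM06,HM08,HM11} gives mixing under finite-dimensional white noise for parabolic equations with polynomial nonlinearities that satisfy a H\"ormander condition. Mixing under bounded degenerate noise is treated in \cite{KNS,Ner}, and order-preserving equations in \cite{BS}. For white noise localized in space, Liu, Xiang and Zhang \cite{LXZ} recently treated the one-dimensional Allen--Cahn equation with sufficiently many forced modes. For a single Hodgkin--Huxley neuron, H\"opfner, L\"ocherbach and Thieullen \cite{HLT} proved recurrence by computing Lie brackets. These results do not apply here. The operator $A$ has no maximum principle, the equation for $w$ has no smoothing, gating kinetics are not polynomial, and H\"ormander's condition can fail, for instance when two gates obey the same equation.

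The key step is Lemma \ref{lem:passive}. Consider a solution $(p,q)$ of the adjoint linearized system that is orthogonal to the noise. The roughness of Brownian paths turns this orthogonality into the statement that a certain superposition of ridge functions on $\R^m$ is constant. A Fourier argument then shows that the feedback of the gates on $p$ cancels at almost every point of $\Om$. The solution need not vanish, but it obeys a dissipative equation, and this is enough for mixing.

Several tools are borrowed. The use of roughness goes back to \cite{MP,HP,FS}, and the treatment of the cubic term follows \cite{HM11}. Coupling by an approximate right inverse and a finite-dimensional shift of the noise is adapted from \cite{KNS}. Splittings of the linearized flow into stable and compact parts are used in \cite{CXZ} for bounded noise, and in \cite{LLS} for polynomial mixing under a dense Malliavin range. The final contraction argument is in the style of \cite{HM08}. Averaging of rapidly alternating stimuli is familiar from the study of conduction block \cite{RP}.

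Section \ref{sec:model} lists our assumptions, Section \ref{sec:stoch} collects probabilistic tools, and Section \ref{sec:main} states the theorems. Solutions are constructed and estimated in Section \ref{sec:sol}. The mixing criterion is proved in Section \ref{sec:conv} and verified for electrodes in Section \ref{sec:el}. The monodomain example is in Section \ref{sec:mono}.

\section{Stochastic bidomain model}\label{sec:model}
Let $\Om\subset\R^3$ be a bounded connected Lipschitz domain, $\Om_T=\Om\times(0,T)$, and let $\Sigma_D\subset\partial\Om$ be closed and possibly empty. The potentials vanish on $\Sigma_D$ and have zero flux on the rest of the boundary. Let $V$ be the closure in $H^1(\Om)$ of the smooth functions that vanish on $\Sigma_D$. Then $V\cap L^\infty$ is an algebra. We assume that
\begin{equation}\label{matrix}
M_i,M_e\in L^\infty(\Om)\text{ are symmetric and uniformly positive definite.}
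\end{equation}
The bidomain operator $A$ is the self-adjoint operator on $L^2(\Om)$ of the form
$$
\fa(v,v)=\min_{u\in V}\int_\Om\bigl(M_i\nabla(v+u)\cdot\nabla(v+u)+M_e\nabla u\cdot\nabla u\bigr)\,dx,\qquad v\in V,
$$
which is comparable to $\int|\nabla v|^2$. We write $\langle\cdot,\cdot\rangle$ and $\norm{\cdot}$ for the $L^2$ product and norm, $\norm{\cdot}_p$ for the $L^p$ norm, and $\norm{v}_V^2=\norm{v}^2+\fa(v,v)$. The embedding $V\subset L^6$ is used throughout. We abbreviate $L^p(0,T;Y)$ by $L^p(Y)$, and primes on functions of time denote time derivatives. Positive constants $c,C$ depend only on the model, while $C_T$ may also depend on $T$.

The stochastic system is
\begin{equation}\label{S}
dv+\bigl(Av+I(v,w)\bigr)\,dt=g\cdot dB,\qquad dw=H(v,w)\,dt,
\end{equation}
where $B$ is a standard Brownian motion in $\R^m$, $w$ takes values in $\R^\ell$, and
$$
g=(g_1,\dots,g_m),\qquad g_k\in V\cap L^\infty(\Om).
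$$
The membrane belongs to one of two classes.

\begin{itemize}
\item FitzHugh--Nagumo model (\textbf{FHN}): $\ell=1$ and
$$
I=f(v)+w,\qquad f(v)=v(v-a)(v-1),\qquad H=\eps(\kappa v-\gamma w),
$$
with $a\in\R$ and $\eps,\kappa,\gamma>0$.

\item Conductance-based models (\textbf{CB}): $w$ ranges over a compact convex set $\cW\subset\R^\ell$ with nonempty interior, $I=G(w)v+R(v,w)$, and the following hold.
\begin{enumerate}
\item[(i)] $G\in C^2(\cW)$ and $G>0$.
\item[(ii)] For some $d_0>0$, the functions $R,H$ and their $w$-derivatives of order at most two extend to bounded continuous functions on $\{|\mathrm{Im}\,v|<d_0\}\times\cW$ that are holomorphic in $v$. There, $|\partial_vR|+|\partial_vH|\le Ce^{-c|\mathrm{Re}\,v|}$.
\item[(iii)] For each $v\in\R$, the set $\cW$ is forward invariant for $w'=H(v,w)$. For every measurable $K(t)$ with values in the closed convex hull of $\partial_wH(\R\times\cW)$, the propagator of $\omega'=K(t)\omega$ satisfies
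\begin{equation}\label{Gamma}
|\Gamma(t,s)|\le Ce^{-c(t-s)},\qquad t\ge s.
\end{equation}
\end{enumerate}
\end{itemize}

\begin{rem}
Condition {\rm(iii)} says that the gates forget their initial state when the voltage is prescribed. It does not restrict the feedback between $v$ and $w$. It holds for Hodgkin--Huxley gates $H_j=\alpha_j(v)(1-w_j)-\beta_j(v)w_j$ on $[0,1]^\ell$ with $\alpha_j,\beta_j\ge0$ and $\alpha_j+\beta_j\ge c$. It also holds for Markov channel schemes whose rates are bounded below on the edges of a strongly connected graph. Condition {\rm(i)} expresses the presence of a leak current.

Boltzmann rates satisfy {\rm(ii)}. Real-analytic rates or non-ohmic currents that grow at infinity, including the original rates of \cite{HH}, satisfy {\rm(ii)} after $v$ is replaced in them by $v_1\tanh(v/v_1)$. The saturation voltage $v_1$ can be arbitrarily large.
\end{rem}

Our only hypothesis on the noise is that it separates points.
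\begin{itemize}
\item (\textbf{SEP}): there is a Borel set $\Om_0\subset\Om$ of full measure such that $g(x)$ and $g(y)$ are linearly independent for all distinct $x,y\in\Om_0$.
\end{itemize}
For example, $g(x)=\mathrm{dist}(x,\partial\Om)\,(1,x_1,x_2,x_3)$ satisfies (\textbf{SEP}).

For electrode noise we use the following setting.
\begin{itemize}
\item (\textbf{EL}): $\partial\Om$ is smooth, $\Sigma_D=\emptyset$, the tensors $M_i,M_e\in C^\infty(\overline\Om)$ satisfy \eqref{matrix}, and $M_i\nu$ is parallel to $M_e\nu$ on $\partial\Om$, where $\nu$ is the normal.
\end{itemize}
The last condition is the usual one for fibres tangent to the boundary \cite{BCP}. Fix a ball $\mathcal O$ with $\overline{\mathcal O}\subset\Om$. For smooth $J$ with zero mean and support in $\overline{\mathcal O}$, define $g_J$ by \eqref{virtual} with $\nu\cdot(M_i+M_e)\nabla\phi_J=0$. Then also $\nu\cdot M_i\nabla\phi_J=0$, so the elimination of $u_e$ creates no boundary term, and $g_J\in C^\infty(\overline\Om)$. Hence \eqref{det} with $J\,dt=\sum J_k\,dB_k$ is the system \eqref{S} with $g_k=g_{J_k}$.

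Let $Z$ be the relatively closed set of $x\in\Om$ at which the functionals $\phi\mapsto L_i\phi(x)$ and $\phi\mapsto L_e\phi(x)$ are linearly dependent. At such a point $M_i(x)$ and $M_e(x)$ are proportional. Thus $|Z|=0$ if the anisotropy ratios are unequal almost everywhere.

\section{Stochastic framework}\label{sec:stoch}
Let $\cZ_T=\{z\in C([0,T];V):z(0)=0\}$, with norm $|z|=\sup_t\norm{z(t)}_V$. For $h\in L^2(0,T;\R^m)$ put
\begin{equation}\label{conv}
z(t)=\int_0^te^{-(t-s)(A+1)}g\cdot dB(s),\qquad
z_h(t)=\int_0^te^{-(t-s)(A+1)}g\cdot h(s)\,ds.
\end{equation}
The law of $z$ is a centred Gaussian measure on $\cZ_T$ whose support contains every $z_h$ \cite{DZ}. The semigroup is an exponentially decaying contraction on $V$, so $\E\sup_{[n,n+1]}\norm{z}_V^2$ is bounded uniformly in $n$. By Fernique's theorem,
\begin{equation}\label{fern}
\E\exp\bigl(\lambda(1+|z|)^{3/2}\bigr)\le C_\lambda T,\qquad \lambda>0,\quad T\ge1.
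\end{equation}

\begin{lem}[finite-dimensional shifts]\label{lem:shift}
Let $F\subset L^2(0,T;\R^m)$ be finite dimensional. Suppose that the supremum norm and the Lipschitz constant of $\theta:\cZ_T\to F$ are at most $\delta$. If $\delta$ is small, depending on $F$, there is a random variable $\cD$ with $\E(\cD-1)^2\le C_F\delta^2$ such that
$$
\E\Psi(z)=\E\bigl[\cD\,\Psi(z+z_{\theta(z)})\bigr]\qquad\text{for all integrable }\Psi.
$$
\end{lem}

\begin{proof}
Let $(h_j)$ be an orthonormal basis of $F$ and $\xi_j=\int h_j\cdot dB$. Then $z=\sum\xi_jz_{h_j}+z^\perp$, where $z^\perp$ is independent of the standard Gaussian vector $\xi$. For fixed $z^\perp$, the map $\xi\mapsto\xi+\theta$ is a bi-Lipschitz homeomorphism. The change of variables formula gives the identity with $\cD=\det(\Id+\nabla_\xi\theta)\exp(-\xi\cdot\theta-|\theta|^2/2)$. Finally, $|\cD-1|\le C_F\delta(1+|\xi|)e^{|\xi|}$.
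\end{proof}

The next lemma is pathwise, so it applies to anticipating functions.

\begin{lem}[roughness]\label{lem:rough}
Almost surely, the path $B$ has the following property. Let $E$ be a compact time interval and $\Xi\in H^{1/2}(E;Y)$, with $Y$ a Hilbert space. Let $\Phi:E\times\R^m\to\R$ be $C^2$ in $b$. Suppose that, for $b$ in bounded sets, $\nabla_b^2\Phi$ is bounded and
$$
|\Phi(t,b)-\Phi(s,b)|\le C\norm{\Xi(t)-\Xi(s)}_Y.
$$
If $\Phi(t,B(t))=0$ for a.e.\ $t\in E$, then $\nabla_b\Phi(t,B(t))=0$ for a.e.\ $t\in E$.
\end{lem}

\begin{proof}
Write $\Delta B=B(t+h)-B(t)$. For fixed $t$, the process $e^{s/2}(B(t+e^{-s})-B(t))$ is a stationary Ornstein--Uhlenbeck process. By the ergodic theorem, $s^{-1}\int_{e^{-s}}^1\Delta B\otimes\Delta B\,h^{-2}dh\to\Id$ as $s\to\infty$. Also $\int_0^1|\Delta B|^4h^{-2}dh$ has finite mean. By Fubini's theorem, almost surely, for a.e.\ $t$,
\begin{equation}\label{rough}
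\int_0^1|\Delta B|^4\frac{dh}{h^2}<\infty,\qquad
\int_0^1|e\cdot\Delta B|^2\frac{dh}{h^2}=\infty\quad\text{for all }e\ne0.
\end{equation}
Fix such a path. For a.e.\ $t$ and a.e.\ small $h$, Taylor's formula gives
$$
|\nabla_b\Phi(t,B(t))\cdot\Delta B|\le C|\Delta B|^2+C\norm{\Xi(t+h)-\Xi(t)}_Y.
$$
For a.e.\ $t$ the right-hand side is square integrable against $h^{-2}dh$ near $0$, because $\Xi\in H^{1/2}$. Now apply \eqref{rough}.
\end{proof}

\section{Notion of solution and main results}\label{sec:main}
Let $\cH=L^2(\Om)\times L^2(\Om;\R^\ell)$. The state space is $X=\cH$ under (\textbf{FHN}) and $X=\{(v,w)\in\cH:w\in\cW\text{ a.e.}\}$ under (\textbf{CB}). It is closed and convex.

\begin{defi}[pathwise solution]
Let $U=(v_0,w_0)\in X$ and $z\in\cZ_T$. A solution is a pair $(v,w)\in C([0,T];X)$ starting from $U$ such that $u=v-z$ belongs to $L^2(V)$, and to $L^4(\Om_T)$ under {\rm(\textbf{FHN})}, and
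\begin{equation}\label{u}
u'+Au+I(u+z,w)=z,\qquad w'=H(u+z,w).
\end{equation}
We write $S_t(U,z)=(v(t),w(t))$.
\end{defi}

When $z$ is the process in \eqref{conv}, this is a weak pathwise solution of \eqref{S} of the kind considered in \cite{BK}. It defines a Feller semigroup $P_t\varphi(U)=\E\varphi(S_t(U,z))$ on $X$. Put $\norm{\varphi}_{BL}=\sup|\varphi|+\mathrm{Lip}(\varphi)$.

\begin{thm}[exponential mixing]\label{thm:mix}
Suppose that \eqref{matrix}, {\rm(\textbf{SEP})}, and either {\rm(\textbf{FHN})} or {\rm(\textbf{CB})} hold. Then \eqref{S} has a unique invariant probability measure $\mu$ on $X$. There are $C,c>0$ such that
\begin{equation}\label{mix}
\Bigl|P_t\varphi(U)-\int_X\varphi\,d\mu\Bigr|\le C(1+\norm{U})e^{-ct}\norm{\varphi}_{BL}
\end{equation}
for all $U\in X$, $t\ge0$ and bounded Lipschitz functions $\varphi$.
\end{thm}

We give ``generic'' the following meaning. Fix a sequence $(j_n)$ whose span is dense, for the $C^\infty(\overline\Om)$ topology, in the space of functions in $C_c^\infty(\mathcal O)$ with zero mean. Scale it so that $\sum_n\norm{j_n}_{C^k}<\infty$ for every $k$. A property holds for \emph{generic} $(J_1,\dots,J_m)$ if it holds almost surely for $J_k=\sum_n\xi_{k,n}j_n$, where the $\xi_{k,n}$ are independent standard Gaussians. Such a property holds in particular on a dense set. The currents are chosen once and then kept fixed.

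\begin{thm}[five electrodes suffice]\label{thm:el}
Suppose that {\rm(\textbf{EL})} holds and $|Z|=0$. Let $\mathcal O$ be any ball with $\overline{\mathcal O}\subset\Om$ and let $m\ge5$. For generic $(J_1,\dots,J_m)$ the following is true. For all nonzero amplitudes $\lambda_1,\dots,\lambda_m$ and every membrane satisfying {\rm(\textbf{FHN})} or {\rm(\textbf{CB})}, the bidomain system with extracellular current $\sum_k\lambda_kJ_k\,dB_k$ has a unique invariant measure and satisfies \eqref{mix}.
\end{thm}

\begin{thm}[failure for the monodomain model]\label{thm:mono}
For every smooth $\Om$ and every ball $\mathcal O$ with $\overline{\mathcal O}\subset\Om$, there are a smooth function $\sigma>0$ on $\overline\Om$ and {\rm(\textbf{FHN})} parameters with the following property. If $\Sigma_D=\emptyset$ and $M_i=M_e=2\sigma\,\Id$, then the system has at least two invariant measures, for every $m$ and all currents $J_1,\dots,J_m$ supported in $\overline{\mathcal O}$. On the other hand, Theorem \ref{thm:el} applies after an arbitrarily small smooth perturbation of $M_e$.
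\end{thm}

The rate in \eqref{mix} is not explicit, and we do not claim that five is the least possible number of currents. The noise is additive; the multiplicative noise of \cite{BK} is not treated here.

\section{Construction of solutions}\label{sec:sol}
This section does not use (\textbf{SEP}). Set $r=2$ under (\textbf{FHN}) and $r=1$ under (\textbf{CB}).

\subsection{Basic a priori estimates}

\begin{lem}\label{lem:apriori}
For $U\in X$ and $z\in\cZ_T$ there is a unique solution, and
\begin{equation}\label{energy}
\norm{S_t(U,z)}^2+\int_0^te^{-c(t-s)}\norm{v(s)}_V^2\,ds\le Ce^{-ct}\norm{U}^2+C(1+|z|)^{2r}.
\end{equation}
Under {\rm(\textbf{FHN})}, $\norm{v}_{L^4(\Om_T)}$ is bounded in terms of $T,\norm{U},|z|$. For $t_0>0$,
\begin{equation}\label{reg}
\sup_{t_0\le t\le T}\norm{v(t)}_V+\norm{u'}_{L^2(t_0,T;L^2)}\le C(t_0,T,\norm{U},|z|).
\end{equation}
If $v_0\in V$, one may take $t_0=0$, with a constant that also depends on $\norm{v_0}_V$.
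\end{lem}

\begin{proof}
Under (\textbf{FHN}), existence follows from the Faedo--Galerkin method as in \cite{BCP,BK}, using the estimates below. Under (\textbf{CB}), take $\tilde v\in L^2(\Om_T)$ and solve $w'=H(\tilde v,w)$ in $\cW$ for a.e.\ $x$. Then solve the linear equation $u'+Au+G(w)(u+z)+R(\tilde v,w)=z$. Its solution is bounded in $L^2(V)\cap H^1(V^*)$ independently of $\tilde v$. The map $\tilde v\mapsto u+z$ is therefore continuous and compact on $L^2(\Om_T)$, and Schauder's theorem gives a fixed point. Uniqueness follows in both cases from Lemma \ref{lem:diff}.

Test \eqref{u} with $u$. Under (\textbf{CB}) this gives $(\norm{u}^2)'+c\norm{u}_V^2\le C(1+|z|)^2$, and $w$ is bounded. Under (\textbf{FHN}) we have $f(u+z)u\ge u^4/2-C(1+z^4)$, so $e=\norm{u}^2+\norm{w}^2/(\eps\kappa)$ satisfies
$$
e'+c\bigl(e+\norm{u}_V^2+\norm{u}_4^4\bigr)\le C(1+|z|)^4.
$$
This proves \eqref{energy} and the $L^4$ bound.

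Under (\textbf{CB}), $I(v,w)$ is bounded in $L^\infty(L^2)$, and \eqref{reg} is standard parabolic regularity. Under (\textbf{FHN}), write $f(u+z)=u^3+F$, where $\norm{F}^2\le C(1+\norm{u}_V^4)(1+|z|)^6$. Test the Galerkin equations with $u'$. With $e_1=1+\norm{u}_V^2+\frac12\norm{u}_4^4$ we obtain
$$
\tfrac12\norm{u'}^2+e_1'\le C(\norm{U},|z|)\,(1+\norm{u}_V^2)\,e_1.
$$
Since $\int_0^Te_1\,dt$ is already bounded, Gr\"onwall's inequality gives \eqref{reg}.
\end{proof}

\subsection{Differences of solutions}
Let $(v,w)$ and $(\hat v,\hat w)$ be the solutions with data $(U,z)$ and $(\hat U,\hat z)$. Define
$$
\begin{pmatrix}c_{11}&c_{12}\\c_{21}&c_{22}\end{pmatrix}
=\int_0^1\begin{pmatrix}\partial_vI&\partial_wI\\\partial_vH&\partial_wH\end{pmatrix}
\bigl(v+s(\hat v-v),\,w+s(\hat w-w)\bigr)\,ds,
$$
and consider the linear system
\begin{equation}\label{lin}
\xi'+A\xi+c_{11}\xi+c_{12}\cdot\omega=F_1,\qquad \omega'=c_{21}\xi+c_{22}\omega+F_2.
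\end{equation}
Under (\textbf{FHN}), $c_{11}\ge-C$ and the other coefficients are constant. Under (\textbf{CB}), $c_{11},c_{21},c_{22}$ are bounded and $|c_{12}|\le C(1+|v|+|\hat v|)$. In both cases the propagator $\Gamma(t,s)$ of $c_{22}(\cdot,x)$ satisfies \eqref{Gamma}. If $v_0,\hat v_0\in V$, then \eqref{reg} gives
\begin{equation}\label{coef}
c_{11}\in L^\infty(L^3),\qquad c_{12}\in L^\infty(L^6),
\end{equation}
and \eqref{lin} is well posed in the usual variational sense.

\begin{lem}\label{lem:diff}
Let $(\xi,\omega)$ solve \eqref{lin} with $\xi\in L^2(V)$. Assume \eqref{coef} or, under {\rm(\textbf{FHN})}, $\xi\in L^4(\Om_T)$; under {\rm(\textbf{CB})} neither is needed. Then
\begin{gather*}
\sup_{t\le T}\norm{(\xi,\omega)}+\norm{\xi}_{L^2(V)}\le\Lambda\bigl(\norm{(\xi,\omega)(0)}+\norm{F_1}_{L^2(V^*)}+\norm{F_2}_{L^2(L^2)}\bigr),\\
\Lambda=\exp\Bigl(C_T\bigl(1+\norm{U}^{1/r}+\|\hat U\|^{1/r}+|z|+|\hat z|\bigr)\Bigr).
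\end{gather*}
In particular, $S_t$ is Lipschitz on bounded subsets of $X\times\cZ_T$, uniformly for $t\le T$. If $\hat z=z+z_h$, then $(\hat v-v,\hat w-w)$ solves \eqref{lin} with $F_1=g\cdot h$ and $F_2=0$.
\end{lem}

\begin{proof}
Let $b(t)=\norm{c_{12}(t)}_3$, so that $|\langle c_{12}\cdot\omega,\xi\rangle|\le Cb\norm{\omega}\norm{\xi}_V$. For $\lambda\ge1$, the quantity $e=\norm{\xi}^2+\lambda\norm{\omega}^2$ satisfies
$$
e'+c\norm{\xi}_V^2\le C(\lambda+b^2/\lambda)\,e+C\norm{F_1}_{V^*}^2+\lambda\norm{F_2}^2.
$$
Take $\lambda^2=1+\int_0^Tb^2\,dt$ and apply Gr\"onwall's inequality. Under (\textbf{FHN}), $b$ is constant. Under (\textbf{CB}), \eqref{energy} gives $\lambda\le C_T(1+\norm{U}+\|\hat U\|+|z|+|\hat z|)$. This proves the estimate.

The pair $(\hat u-u,\hat w-w)$ solves \eqref{lin} with $F_1=(1-c_{11})(\hat z-z)$ and $F_2=c_{21}(\hat z-z)$. Since $c_{11}$ is bounded in $L^2(L^2)$ and $L^{3/2}\subset V^*$, the Lipschitz bound follows. The last claim follows by adding the equation for $z_h$.
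\end{proof}

\subsection{A Lyapunov function}
The variable $w$ is not smoothed, but its rough part decays. To record this, let $\tau\ge1$ be a parameter, to be fixed in Subsection \ref{sub:end}, and put
$$
N(U)=\norm{v}+\inf\bigl\{\norm{\tilde w}_{H^1}+\tau\norm{w-\tilde w}:\ \tilde w\in H^1,\ (v,\tilde w)\in X\bigr\},\qquad
\cV=\exp\bigl(N^{3/(2r)}\bigr).
$$
The function $N$ is convex and continuous, and $\norm{U}\le N(U)\le C\tau(1+\norm{U})$. Until $\tau$ is fixed, all constants are independent of it.

\begin{lem}\label{lem:lyap}
We have
\begin{equation}\label{N}
N(S_T(U,z))\le Ce^{-cT}N(U)+C(1+|z|)^r.
\end{equation}
Consequently there is an integer $T_0$ such that
\begin{equation}\label{V}
\cV(S_T(U,z))\le\cV(U)^{1/8}\exp\bigl(C(1+|z|)^{3/2}\bigr),\qquad T\ge T_0.
\end{equation}
Every closed forward invariant subset of $X$ that contains a point with $w_0\in H^1$ carries an invariant measure.
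\end{lem}

\begin{proof}
Let $\tilde w_0$ be admissible in the definition of $N(U)$, and solve $\tilde w'=H(v,\tilde w)$ from $\tilde w_0$. By \eqref{Gamma}, $\norm{w(T)-\tilde w(T)}\le Ce^{-cT}\norm{w_0-\tilde w_0}$. Since $\partial_vH$ is bounded, variation of constants applied to spatial difference quotients gives
$$
\norm{\tilde w(T)}_{H^1}\le Ce^{-cT}\norm{\tilde w_0}_{H^1}+C\int_0^Te^{-c(T-s)}(1+\norm{v(s)}_V)\,ds+C.
$$
Together with \eqref{energy}, this proves \eqref{N}, and \eqref{V} follows.

If $w_0\in H^1$, iterating \eqref{N} bounds $\sup_t\E N(S_t(U,z))$ uniformly in $\tau$. Letting $\tau\to\infty$ bounds $\sup_t\E(\norm{v(t)}+\norm{w(t)}_{H^1})$. By \eqref{reg} and the Markov property, the laws of $S_t(U,z)$, $t\ge1$, are tight. The Krylov--Bogolyubov theorem applies.
\end{proof}

For $\varphi:X\to\R$ and $0<\beta\le1$, define
$$
L(\varphi)=\sup_{U\ne\hat U}\frac{|\varphi(U)-\varphi(\hat U)|}{(\cV(U)\vee\cV(\hat U))\|U-\hat U\|},\qquad
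O_\beta(\varphi)=\sup_{U,\hat U}\frac{|\varphi(U)-\varphi(\hat U)|}{2+\beta\cV(U)+\beta\cV(\hat U)}.
$$
For every $\lambda$ we have $\exp(\lambda\norm{U}^{1/r})\le C_\lambda\cV(U)^{1/8}$. Hence Lemma \ref{lem:diff}, \eqref{V} and \eqref{fern} give, for $T\ge T_0$,
\begin{equation}\label{crude}
|P_T\varphi(U)-P_T\varphi(\hat U)|\le C_TL(\varphi)\,(\cV(U)\vee\cV(\hat U))^{1/4}\|U-\hat U\|.
\end{equation}

\section{Convergence to the invariant measure}\label{sec:conv}
We now assume the hypotheses of Theorem \ref{thm:mix}.

\subsection{Adjoint solutions orthogonal to the noise}
Let $v_0\in V$ and take $(\hat U,\hat z)=(U,z)$, so that \eqref{lin} is the linearized system. Its adjoint is
\begin{equation}\label{adj}
p'=Ap+c_{11}p-c_{21}\cdot q,\qquad q'=c_{12}p-c_{22}^\top q,
\end{equation}
solved backwards from $(p,q)(T)\in\cH$. If $(\xi,\omega)$ solves \eqref{lin} with $F_1=g\cdot h$ and $F_2=0$, then
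\begin{equation}\label{dual}
\bigl(\langle p,\xi\rangle+\langle q,\omega\rangle\bigr)'=\langle p,g\cdot h\rangle.
\end{equation}

\begin{lem}[undetected solutions are passive]\label{lem:passive}
Let $T\ge1$. Almost surely, for every $U\in X$ with $v_0\in V$, every solution of \eqref{adj} with $\langle p(t),g_k\rangle=0$ for all $t$ and $k$ satisfies
$$
\norm{(p,q)(0)}\le Ce^{-cT}(1+\norm{U}+|z|)\norm{(p,q)(T)}.
$$
\end{lem}

\begin{proof}
Fix a path as in Lemma \ref{lem:rough} and an interval $E=[0,T_1]$ with $T_1<T$. By \eqref{coef}, $c_{11}p-c_{21}\cdot q\in L^2(L^2)$. Hence $p\in H^1(E;L^2)\cap L^2(E;D(A))$, and by interpolation $p\in H^{1/2}(E;V)\cap C(E;V)$. Both $q$ and $w$ belong to $H^1(E;L^2)$. The function $y=v-g\cdot B$ belongs to $L^\infty(V)$, and $y'=-Av-I(v,w)\in L^2(V^*)$. Therefore
$$
\Xi=(p,q,y,w)\in H^{1/2}(E;V\times L^2\times L^2\times L^2).
$$
If $\phi\in V\cap L^\infty$ and $\langle p,\phi\rangle\equiv0$ on $E$, then differentiation in time gives
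\begin{equation}\label{first}
\fa(p,\phi)+\langle c_{11}p-c_{21}\cdot q,\phi\rangle=0\quad\text{for a.e. }t\in E.
\end{equation}

\emph{The case} (\textbf{CB}). Define
\begin{align*}
\psi_{t,x}(s)&=p\,\partial_vR(y+s,w)-q\cdot\partial_vH(y+s,w),\\
\Phi_k(t,b)&=\fa(p,g_k)+\langle G(w)p,g_k\rangle+\int_\Om g_k(x)\,\psi_{t,x}(g(x)\cdot b)\,dx,
\end{align*}
where $p,q,y,w$ are evaluated at $(t,x)$. Then \eqref{first} with $\phi=g_k$ reads $\Phi_k(t,B(t))=0$. By (ii) and Cauchy's estimates, all $v$-derivatives of $R$ and $H$ are bounded and Lipschitz on $\R\times\cW$. So $\Phi_k$ and all its $b$-derivatives satisfy the regularity hypotheses of Lemma \ref{lem:rough}. By induction, for a.e.\ $t$, all $b$-derivatives of $\Phi_k(t,\cdot)$ vanish at $B(t)$. Since $g$ is bounded, $\Phi_k(t,\cdot)$ is real analytic. It therefore vanishes identically.

Fix such a $t$. By (ii), $\norm{\psi_{t,x}}_{H^1(\R)}\le C(|p|+|q|)(t,x)$. Thus $\psi_{t,x}(s)=\int e^{i\lambda s}\hat\psi(x,\lambda)\,d\lambda$ with $\hat\psi\in L^1(\Om\times\R)$. We have shown that
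$$
b\longmapsto\int_{\Om_0}\int_{\R\setminus\{0\}}e^{i\lambda g(x)\cdot b}\,g_k(x)\hat\psi(x,\lambda)\,d\lambda\,dx
$$
is constant on $\R^m$. This function is the Fourier transform of the image of the finite measure $g_k\hat\psi\,dx\,d\lambda$ under $(x,\lambda)\mapsto\lambda g(x)$. The image measure is therefore a multiple of $\delta_0$. By (\textbf{SEP}), the map misses the origin, so the image measure is zero. By (\textbf{SEP}) again, the map is injective. An injective Borel map sends Borel sets to Borel sets, so $g_k\hat\psi=0$ a.e.

This holds for every $k$, and $g\ne0$ a.e. Hence $\psi_{t,x}\equiv0$ for a.e.\ $x$. Taking $s=g(x)\cdot B(t)$, we obtain
$$
c_{11}p-c_{21}\cdot q=G(w)p\quad\text{a.e.}
$$
As $T_1$ was arbitrary, $p$ solves the passive equation $p'=Ap+G(w)p$ on $(0,T)$. Since $G\ge c$,
$$
e^{cT}\norm{p(0)}^2+c\int_0^Te^{c(T-t)}\norm{p}_V^2\,dt\le\norm{p(T)}^2.
$$
Next, $q(0)=\Gamma(T,0)^\top q(T)-\int_0^T\Gamma(t,0)^\top c_{12}p\,dt$ and $\norm{c_{12}p}\le C(1+\norm{v}_V)\norm{p}_V$. By \eqref{Gamma} and the Cauchy--Schwarz inequality,
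$$
\norm{q(0)}\le Ce^{-cT}\Bigl(1+\int_0^T(1+\norm{v}_V^2)\,dt\Bigr)^{1/2}\norm{(p,q)(T)}.
$$
By \eqref{energy}, the integral is at most $CT(1+\norm{U}+|z|)^2$. The claim follows after decreasing $c$.

\emph{The case} (\textbf{FHN}). Let $\phi$ be as in \eqref{first}, and put
$$
\Phi(t,b)=\fa(p,\phi)+\langle f'(y+g\cdot b)\,p,\phi\rangle-\eps\kappa\langle q,\phi\rangle.
$$
Since $p$ and $y$ are bounded in $L^6$, H\"older's inequality shows that Lemma \ref{lem:rough} applies to $\Phi$ and to $\nabla_b\Phi$. As $f'''=6$, we get $\langle p,g_jg_k\phi\rangle\equiv0$ for all $j,k$. Moreover, $g_jg_k\phi\in V\cap L^\infty$. By induction, $p(t)$ is orthogonal to every monomial in $g$ of odd degree.

The image of $p(t)\,dx$ under $g$ has compact support and vanishing odd moments, so it is invariant under $b\mapsto-b$. It is concentrated on $g(\Om_0)$, which is disjoint from $-g(\Om_0)$ by (\textbf{SEP}). It is therefore zero, and injectivity of $g$ on $\Om_0$ gives $p(t)=0$. Then $q'=\eps\gamma q$, and the claim follows.
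\end{proof}

\subsection{Coupling nearby solutions}
For $\varrho\ge1$ let
$$
X_\varrho=\{U\in X:\norm{v}_V\le\varrho\},\qquad
\cC_\varrho=\{U\in X_\varrho:\norm{w}_{H^1}\le\varrho\},
$$
both with the topology of $\cH$. The set $\cC_\varrho$ is compact. Let $\pi=(U,z,\hat U,\hat z)\in(X_\varrho\times\cZ_T)^2$. Solve \eqref{lin} with initial datum $\zeta=(\zeta_v,\zeta_w)\in\cH$, $F_1=g\cdot h$ and $F_2=0$. Write the solution at time $T$ as
$$
D_\pi\zeta+K_\pi\zeta+\cA_\pi h,\qquad D_\pi\zeta=(0,\Gamma(T,0)\zeta_w).
$$
By \eqref{Gamma}, $\norm{D_\pi}\le Ce^{-cT}$.

\begin{lem}\label{lem:compact}
The operator $K_\pi$ is compact, and $\pi\mapsto(K_\pi,\cA_\pi)$ is continuous in operator norm.
\end{lem}

\begin{proof}
Put $\tilde\omega=\omega-\Gamma(t,0)\zeta_w$, so that $K_\pi\zeta+\cA_\pi h=(\xi,\tilde\omega)(T)$. The pair $(\xi,\tilde\omega)$ solves \eqref{lin} with datum $(\zeta_v,0)$, $F_1=g\cdot h-c_{12}\cdot\Gamma(t,0)\zeta_w$ and $F_2=0$. Also $\tilde\omega(t)=\int_0^t\Gamma(t,s)c_{21}\xi\,ds$. Hence, locally uniformly in $\pi$,
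$$
\norm{\xi}_{L^2(L^6)}+\norm{\tilde\omega}_{L^\infty(L^6)}\le C(\norm{\zeta}+\norm{h}).
$$

Let $\pi_n\to\pi$. The underlying solutions converge in $C([0,T];\cH)$, and their first components are bounded in $L^\infty(V)$. By interpolation, $c_{11}$ converges in $L^\infty(L^{3/2})$, while $c_{12}$, $c_{21}$, $c_{22}$ and $c_{12}\cdot\Gamma(t,0)$ converge in $L^\infty(L^3)$. The difference of the pairs $(\xi,\tilde\omega)$ for $\pi_n$ and $\pi$ solves \eqref{lin} with zero datum. By H\"older's inequality, its sources are $o(1)(\norm{\zeta}+\norm{h})$ in $L^2(L^{6/5})\times L^2(L^2)$. Lemma \ref{lem:diff} gives continuity.

Now let $h=0$ and $\zeta_n\rightharpoonup0$. Then $\xi_n\rightharpoonup0$ in $L^2(V)\cap H^1(V^*)$, so $\xi_n\to0$ in $L^2(L^3)$ by the Aubin--Lions lemma. It follows that $\tilde\omega_n(T)\to0$. The energy identity multiplied by $t$ gives
$$
T\norm{\xi_n(T)}^2\le\int_0^T\Bigl(\norm{\xi_n}^2+2T\norm{c_{11}}_3\norm{\xi_n}_3^2+2T\norm{c_{12}}_6\norm{\omega_n}\norm{\xi_n}_3\Bigr)dt\to0.
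$$
Thus $K_\pi$ is compact.
\end{proof}

\begin{lem}[local contraction]\label{lem:local}
There are $C_*,c_*>0$ with the following property. For every $T\ge T_0$ and $\varrho\ge1$ there are $\delta,C'>0$, independent of $\tau$, such that
$$
|P_T\varphi(\hat U)-P_T\varphi(U)|\le\bigl(C_*e^{-c_*T}L(\varphi)+C'O_1(\varphi)\bigr)(\cV(U)\vee\cV(\hat U))^{1/4}\|\hat U-U\|
$$
whenever $U,\hat U\in X_\varrho$, $\mathrm{dist}(U,\cC_\varrho)<\delta$ and $\|\hat U-U\|<\delta$.
\end{lem}

\begin{proof}
By compactness, it suffices to treat $U,\hat U\in X_\varrho$ near a given $U_0\in\cC_\varrho$.

Let $z$ be a path for which Lemma \ref{lem:passive} holds, and let $\pi=(U_0,z,U_0,z)$. Let $\Pi$ be the orthogonal projection onto the closure of the range of $\cA_\pi$. By \eqref{dual}, an adjoint solution with final value in $\ker\Pi$ is orthogonal to all $g_k$. Lemma \ref{lem:passive} and \eqref{dual} then give
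$$
\norm{(1-\Pi)(D_\pi+K_\pi)}\le Ce^{-cT}(1+\norm{U_0}+|z|).
$$
The operator $\Pi K_\pi$ is compact and takes values in the closure of the range of $\cA_\pi$. It is therefore a norm limit of operators $-\cA_\pi\Theta$, with $\Theta:\cH\to L^2(0,T;\R^m)$ bounded and of finite rank. For a suitable $\Theta$ and a constant $C_1$ depending only on the model,
\begin{equation}\label{open}
\norm{K_\pi+\cA_\pi\Theta}<C_1e^{-cT}(1+\norm{U_0}+|z|).
\end{equation}
By Lemma \ref{lem:compact}, this inequality persists, with the same $\Theta$, when $\pi$ varies in a neighbourhood.

By Lemma \ref{lem:diff} and \eqref{fern}, there is a square integrable random variable $\Lambda_1(z)$ that bounds $\norm{K_\pi}$ whenever $U,\hat U$ are within distance one of $U_0$ and $|\hat z-z|\le1$. Lusin's theorem, applied to $B\mapsto z$, gives a compact set $Q\subset\cZ_T$ of paths satisfying Lemma \ref{lem:passive} with $\E[\Lambda_1^2\mathbf 1_{Q^c}]\le e^{-2cT}$.

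Cover $Q$ by finitely many open balls $Q_j$, with operators $\Theta_j$, such that \eqref{open} holds for $\Theta_j$ whenever $z\in Q_j$, $|\hat z-z|$ is small, and $U,\hat U$ are close to $U_0$. Choose Lipschitz functions $\chi_j\ge0$ supported in $Q_j$, with $\sum\chi_j\le1$ and with equality on $Q$. Put
$$
\zeta=\hat U-U,\qquad\theta(z)=\sum_j\chi_j(z)\Theta_j\zeta,\qquad\hat z=z+z_{\theta(z)}.
$$
Write $S=S_T(U,z)$, $\hat S=S_T(\hat U,\hat z)$ and $\pi=(U,z,\hat U,\hat z)$. Lemma \ref{lem:diff} gives the exact identity
$$
\hat S-S=D_\pi\zeta+\sum_j\chi_j(z)(K_\pi+\cA_\pi\Theta_j)\zeta+\Bigl(1-\sum_j\chi_j(z)\Bigr)K_\pi\zeta.
$$
Hence, for $U,\hat U$ close enough to $U_0$, and with a smaller $c$,
\begin{equation}\label{L2}
\bigl(\E\|\hat S-S\|^2\bigr)^{1/2}\le Ce^{-cT}(1+\norm{U})\norm{\zeta}.
\end{equation}

The map $\theta$ takes values in a fixed finite-dimensional space. Its supremum norm and Lipschitz constant are at most $C'\norm{\zeta}$. By Lemma \ref{lem:shift}, and since $\E\cD=1$,
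$$
P_T\varphi(\hat U)-P_T\varphi(U)=\E\bigl[\varphi(\hat S)-\varphi(S)\bigr]+\E\bigl[(\cD-1)(\varphi(\hat S)-\E\varphi(S))\bigr].
$$
By \eqref{V} and \eqref{fern}, $\cV(S)\vee\cV(\hat S)$ has $L^2(\Prob)$ norm at most $C\sqrt T(\cV(U)\vee\cV(\hat U))^{1/8}$. Apply the Cauchy--Schwarz inequality to both terms. For the first, use \eqref{L2} and $1+\norm{U}\le C\cV(U)^{1/8}$. For the second, use $\E(\cD-1)^2\le C'\norm{\zeta}^2$.
\end{proof}

\subsection{Irreducibility}

\begin{lem}\label{lem:irr}
There is $U_*\in X$ such that, for all $\varrho,\delta>0$ and all sufficiently large integers $T$,
$$
\Prob\bigl(\norm{S_T(U,z)-U_*}\le\delta\text{ for all }U\in X\text{ with }\norm{U}\le\varrho\bigr)>0.
$$
\end{lem}

\begin{proof}
Since $g\ne0$ a.e., Fubini's theorem gives $e\in\R^m$ such that $g_e=e\cdot g\ne0$ a.e. For $\alpha>0$ let $\eta_n(t)=\alpha\sin(2\pi nt)$, $h_n=\eta_n'e$ and $z_n=z_{h_n}$. Consider an eigenfunction of $A+1$ with eigenvalue $\lambda$. The corresponding coefficient of $z_n-\eta_ng_e$ is that of $g_e$ multiplied by $-\lambda\int_0^te^{-\lambda(t-s)}\eta_n(s)\,ds$. This factor is at most $C\alpha\min(1,\lambda/n)$ in size. Hence
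\begin{equation}\label{zn}
z_n-\eta_ng_e\to0\quad\text{in }C([0,T];V).
\end{equation}
In particular $z_n(T)\to0$, since $T$ is an integer.

Each $z_n$ lies in the support of the law of $z$, and $S_T$ is Lipschitz on bounded sets. It therefore suffices to find, for large $T$, an $\alpha$ such that
$$
\limsup_n\norm{S_T(U_n,z_n)-U_*}\le\delta/2
$$
for every sequence with $\norm{U_n}\le\varrho$. By Lemma \ref{lem:apriori} we may assume that $U_n\rightharpoonup U$, and that $u_n=v_n-z_n$ converges to some $u$ weakly in $L^2(V)$ and strongly in $L^2(\Om_T)$ and $C([1,T];L^2)$.

\emph{The case} (\textbf{FHN}). The $L^4$ bound gives $u_n\to u$ in $L^3(\Om_T)$. By \eqref{zn}, $f(v_n)\rightharpoonup f(u)+\frac14\alpha^2g_e^2f''(u)$, and $w_n(t)-e^{-\eps\gamma t}w_n(0)$ converges strongly. The weak limit $(u,w)$ solves
$$
u'+Au+f(u)+\tfrac14\alpha^2g_e^2f''(u)+w=0,\qquad w'=\eps(\kappa u-\gamma w),
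$$
with datum $U$. Fix $\alpha$ so large that
$$
\fa(\xi,\xi)+\int_\Om\bigl(\tfrac32\alpha^2g_e^2+\min f'\bigr)\xi^2\,dx\ge\norm{\xi}^2,\qquad\xi\in V.
$$
Such an $\alpha$ exists. Otherwise, compactness of $V\subset L^2$ would give $\xi$ with $\norm{\xi}=1$ and $g_e\xi=0$. The limit system now contracts the norm $(\norm{u}^2+\norm{w}^2/(\eps\kappa))^{1/2}$ at an exponential rate, so it has an equilibrium $U_*$. The $\limsup$ is at most $Ce^{-cT}(1+\varrho)$, which is small for large $T$.

\emph{The case} (\textbf{CB}). By (ii), $R$ and $H$ have limits $R_\pm(w)$ and $H_\pm(w)$ in $C^1(\cW)$ as $v\to\pm\infty$. Put $\bar R=(R_++R_-)/2$ and $\bar H=(H_++H_-)/2$. By (iii), the equation $w'=\bar H(w)$ preserves $\cW$ and has an exponentially attracting equilibrium $w_*$. Define
$$
v_*=-(A+G(w_*))^{-1}\bar R(w_*),\qquad U_*=(v_*,w_*).
$$
Passing to a subsequence, let $G^\circ$ and $R^\circ$ be the weak-$*$ limits of $G(w_n)$ and $R(v_n,w_n)$. The $w_n$ are Lipschitz in $t$, uniformly in $n$ and $x$. So \eqref{zn} and an integration by parts in $t$ give $G(w_n)z_n\rightharpoonup0$. Hence
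\begin{equation}\label{ulim}
u'+Au+G^\circ u+R^\circ=0,\qquad G^\circ\ge c,\quad|R^\circ|\le C.
\end{equation}
Thus $\sup_t\norm{u}\le C(1+\varrho)$, independently of $\alpha$.

Below, $\epsilon(\alpha)$ denotes quantities that depend only on $\alpha,T,\varrho$ and tend to zero as $\alpha\to\infty$. Let $s_n=\mathrm{sign}(\eta_ng_e)$. Then $s_nv_n\ge|\eta_ng_e|-|u_n|-|z_n-\eta_ng_e|$. By Chebyshev's inequality, the set $\{s_nv_n\le\sqrt\alpha\}\subset\Om_T$ has measure at most $\epsilon(\alpha)+o(1)$ as $n\to\infty$. Therefore
$$
\norm{H(v_n,w_n)-H_{s_n}(w_n)}_{L^2(\Om_T)}+\norm{R(v_n,w_n)-R_{s_n}(w_n)}_{L^2(\Om_T)}\le\epsilon(\alpha)+o(1).
$$
The sign $s_n$ has period $1/n$ and mean zero in $t$. So the time primitives of $(H_{s_n}-\bar H)(w_n)$ and $(R_{s_n}-\bar R)(w_n)$ are $O(1/n)$. Comparing $w_n$ with the solution of $w'=\bar H(w)$ with the same datum, Gr\"onwall's inequality gives
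$$
\norm{w_n(t)-w_*}\le Ce^{-ct}+\epsilon(\alpha)+o(1),\qquad t\le T.
$$
It follows that $\norm{G^\circ(t)-G(w_*)}+\norm{R^\circ(t)-\bar R(w_*)}$ is at most $Ce^{-ct}$ plus a function of size $\epsilon(\alpha)$ in $L^2(0,T)$. By \eqref{ulim},
$$
(u-v_*)'+(A+G^\circ)(u-v_*)=(G(w_*)-G^\circ)v_*+\bar R(w_*)-R^\circ.
$$
Since $v_*\in L^6$ and $L^{3/2}\subset V^*$, the energy estimate gives $\norm{u(T)-v_*}\le Ce^{-cT}(1+\varrho)+\epsilon(\alpha)$. Choose first $T$ and then $\alpha$ large.
\end{proof}

\subsection{Concluding the proof of Theorem \ref{thm:mix}}\label{sub:end}

\emph{Step 1.} We choose an integer $T\ge T_0$ and the parameter $\tau$ so that $P=P_{T_0+T}$ satisfies
\begin{equation}\label{LY}
L(P\varphi)\le\tfrac12L(\varphi)+C_2O_1(\varphi).
\end{equation}
The set $X$ is convex, and the maximum of $\cV$ on a segment is attained at an endpoint. So it suffices to bound the slope
$$
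\mathsf s(U)=\limsup_{\hat U\to U}|P\varphi(\hat U)-P\varphi(U)|/\|\hat U-U\|
$$
by $\cV(U)$ times the right-hand side of \eqref{LY}.

Write $P\varphi(U)=\E P_T\varphi(U_1)$ with $U_1=S_{T_0}(U,z)$, and define $\hat U_1$ likewise. Let $\Lambda_0$ be the constant of Lemma \ref{lem:diff} on $[0,T_0]$, for $\hat z=z$ and $\|\hat U-U\|\le1$. By \eqref{V} and \eqref{fern},
$$
\bigl\|\Lambda_0\cV(U_1)^{1/4}\bigr\|_{L^2(\Prob)}\le C_0\cV(U),
$$
with $C_0$ independent of $T$ and $\tau$. Fix $T$ so that $C_0C_*e^{-c_*T}\le1/4$.

By \eqref{crude} at time $T_0+T$, there is $\cV_0$, independent of $\tau$, such that $\mathsf s(U)\le\frac12L(\varphi)\cV(U)$ when $\cV(U)\ge\cV_0$.

Let now $\cV(U)<\cV_0$. Choose $M$ with $C_TC_0\Prob(|z|>M)^{1/2}\le1/4$, where $C_T$ is the constant in \eqref{crude}. On the event $\{|z|\le M\}$, \eqref{reg} and \eqref{N} give $\varrho$, independent of $\tau$, such that $U_1,\hat U_1\in X_\varrho$ and $N(U_1)<\varrho$. Then $\mathrm{dist}(U_1,\cC_\varrho)\le\varrho/\tau$. Let $\delta$ be given by Lemma \ref{lem:local} for these $T$ and $\varrho$, and fix $\tau>\varrho/\delta$.

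Estimate $P_T\varphi(\hat U_1)-P_T\varphi(U_1)$ by Lemma \ref{lem:local} on $\{|z|\le M\}$ and by \eqref{crude} on its complement. Let $\hat U\to U$, using \eqref{crude} for domination. This gives
$$
\mathsf s(U)\le\bigl(\tfrac14L(\varphi)+C_0C'O_1(\varphi)+\tfrac14L(\varphi)\bigr)\cV(U),
$$
which proves \eqref{LY}. From now on constants may depend on $\tau$ and $T$.

\emph{Step 2.} By \eqref{V}, $P\cV\le\frac12\cV+C_3$ for some $C_3\ge1$. Hence $P^n\cV\le\frac12\cV+2C_3$ for $n\ge1$. With $s=\cV(U)+\cV(\hat U)$, this gives
\begin{equation}\label{osc}
|P^n\varphi(U)-P^n\varphi(\hat U)|\le O_\beta(\varphi)\bigl(2+\beta(s/2+4C_3)\bigr).
\end{equation}
So $O_\beta(P^n\varphi)\le(1+2C_3)O_\beta(\varphi)$. Iterating \eqref{LY} and using $O_1\le O_\beta$, we find
$$
L(P^n\varphi)\le2^{-n}L(\varphi)+C_4O_\beta(\varphi),
$$
with $C_4$ independent of $n$ and $\beta$. Define $[\varphi]=\max\{L(\varphi)/(4C_4),O_\beta(\varphi)\}$. Then $L(P^n\varphi)/(4C_4)\le\frac34[\varphi]$.

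We now bound $O_\beta(P^n\varphi)$. If $s\ge16C_3$, the right-hand side of \eqref{osc} is at most $[\varphi](2+\frac34\beta s)$. This is at most $(1-c_\beta)[\varphi](2+\beta s)$ for some $c_\beta>0$.

If $s\le16C_3$, then $U$ and $\hat U$ lie in a fixed ball. Choose a small ball around $U_*$ on which the oscillation of every $\varphi$ is at most $L(\varphi)/(4C_4)$. By Lemma \ref{lem:irr}, there are $n$ and $p_0>0$, independent of $\beta$, such that the two solutions driven by the same noise both lie in this small ball at time $n(T_0+T)$ with probability at least $p_0$. Thus
$$
|P^n\varphi(U)-P^n\varphi(\hat U)|\le[\varphi]\bigl(p_0+2(1-p_0)+12\beta C_3\bigr).
$$
For $\beta=p_0/(24C_3)$, the right-hand side equals $(2-p_0/2)[\varphi]$. Altogether, $[P^n\varphi]\le(1-c)[\varphi]$.

\emph{Step 3.} By Lemma \ref{lem:diff}, $[P_t\varphi]\le C\norm{\varphi}_{BL}$ for $t\le n(T_0+T)$. Step 2 then gives, for all $t\ge0$,
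$$
|P_t\varphi(U)-P_t\varphi(\hat U)|\le Ce^{-ct}\bigl(\cV(U)+\cV(\hat U)\bigr)\norm{\varphi}_{BL}.
$$
An invariant measure $\mu$ exists by Lemma \ref{lem:lyap}, and every invariant measure integrates $\cV$ because $P\cV\le\frac12\cV+C_3$. Hence $\mu$ is unique, and \eqref{mix} holds with $\cV(U)$ in place of $1+\norm{U}$.

Apply this bound at time $t/2$ and use the Markov property. By \eqref{N} and \eqref{fern}, there is $c_1>0$ such that $\E\cV(S_{t/2}(U,z))\le C(1+t)$ whenever $1+\norm{U}\le e^{c_1t}$. This gives \eqref{mix} in that case. If $1+\norm{U}>e^{c_1t}$, then \eqref{mix} is trivial for $c\le c_1$ and $C\ge2$. \qed

\section{Noise generated by electrodes}\label{sec:el}
We assume (\textbf{EL}) and prove Theorem \ref{thm:el}.

\begin{lem}\label{lem:indep}
For distinct $x,y\in\Om\setminus Z$, the functionals $J\mapsto g_J(x)$ and $J\mapsto g_J(y)$ are linearly independent on the space of functions in $C_c^\infty(\mathcal O)$ with zero mean.
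\end{lem}

\begin{proof}
Suppose that $a_1g_J(x)+a_2g_J(y)=0$ for all such $J$. Write $L_0=L_i+L_e$, and fix $J_0\in C_c^\infty(\mathcal O)$ with integral one. For $J\in C_c^\infty(\Om)$, let $\phi$ solve $-L_0\phi=J-J_0\int J$ with zero flux, and put
$$
\Psi(J)=a_1L_i\phi(x)+a_2L_i\phi(y).
$$
By elliptic regularity, $\Psi$ is a distribution on $\Om$. It vanishes on $\mathcal O$ by assumption. Moreover,
\begin{equation}\label{Psi}
\Psi(-L_0\phi)=a_1L_i\phi(x)+a_2L_i\phi(y),\qquad\phi\in C_c^\infty(\Om).
\end{equation}
So $L_0\Psi=0$ on the connected open set $\Om\setminus\{x,y\}$, and $\Psi$ is smooth there. By the unique continuation theorem \cite{Ar}, a solution of a second-order elliptic equation with smooth real coefficients that vanishes on an open subset of a connected domain vanishes identically. Hence $\Psi$ is supported in $\{x,y\}$.

If $\Psi$ is nonzero of order $n$ at $x$, then $L_0\Psi$ has order exactly $n+2$ there, because the product of two nonzero polynomials is nonzero. By \eqref{Psi}, $n=0$. So $\Psi=a_0\delta_x$ near $x$, possibly with $a_0=0$, and
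$$
(a_0+a_1)L_i\phi(x)+a_0L_e\phi(x)=0\qquad\text{for all }\phi.
$$
Since $x\notin Z$, we get $a_0=a_1=0$. In the same way, $a_2=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:el}]
Condition (\textbf{SEP}) is unchanged when the components of $g$ are multiplied by nonzero constants. By Theorem \ref{thm:mix}, it suffices to show that $g=(g_{J_1},\dots,g_{J_m})$ satisfies (\textbf{SEP}) almost surely. We use the covering argument known as Bulinskaya's lemma \cite{AW}.

The components of $g$ are independent, identically distributed centred Gaussian fields with paths in $C^1(\overline\Om)$. By Lemma \ref{lem:indep} and the density of the span of $(j_n)$, the vector $(g_k(x),g_k(y))$ is nondegenerate for distinct $x,y\in\Om\setminus Z$.

Fix $x\in\Om\setminus Z$ and a compact set $E\subset\Om\setminus(Z\cup\{x\})$. Almost surely $g(x)\ne0$. Write $g(y)=\lambda(y)g(x)+\tilde g(y)$, where $\lambda$ is deterministic and $\tilde g$ is independent of $g(x)$. The variance of $\tilde g_k(y)$ is bounded below on $E$. Condition on $g(x)$, and let $\Pi$ be the projection onto $g(x)^\perp$. Then $g(y)\in\R g(x)$ if and only if $\Pi\tilde g(y)=0$. The vector $\Pi\tilde g(y)$ has a density in $\R^{m-1}$ that is bounded uniformly for $y\in E$.

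Suppose that $\Pi\tilde g$ has a zero in $E$ and Lipschitz constant at most $L$. Then $|\Pi\tilde g|\le L\delta$ at one of the $O(\delta^{-3})$ points of a $\delta$-net of $E$. This event has probability $O(\delta^{-3}(L\delta)^{m-1})$, which tends to zero with $\delta$ because $m\ge5$. Let $L\to\infty$ and exhaust $\Om\setminus(Z\cup\{x\})$ by compact sets. We find that, almost surely, $g(x)\ne0$ and $g(y)\notin\R g(x)$ for all $y\in\Om\setminus(Z\cup\{x\})$.

By Fubini's theorem, almost surely this holds for a.e.\ $x\in\Om\setminus Z$. Since $|Z|=0$, condition (\textbf{SEP}) follows.
\end{proof}

\section{Non-uniqueness for the monodomain model}\label{sec:mono}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
For $M_i=M_e=2\sigma\Id$ we have $A=-\nabla\cdot(\sigma\nabla\,\cdot\,)$ and $g_J=-J/2$. Take $0<a<1$ and $\kappa/\gamma$ small. The kinetics then has two equilibria $(v_\pm,w_\pm)$, with $v_-=0$, $v_+$ near $1$ and $f'(v_\pm)>0$.

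Let $D_0$ be a ball with closure in $\Om\setminus\overline{\mathcal O}$, and let $D_s$ be its $s$-neighbourhood. For small $h>0$, choose a smooth $\chi$ with $0\le\chi\le1$, $\chi=1$ on $D_h$, $\chi=0$ outside $D_{2h}$ and $|\nabla\chi|\le2/h$. Choose a smooth $\sigma>0$ with $\sigma=1$ on $D_0$ and $\sigma=h^2/4$ outside $D_h$. Then $\sigma|\nabla\chi|^2\le1$.

Fix a sign, put $\xi=v-v_\pm$ and $\omega=w-w_\pm$, and define
$$
e_\pm=\int_\Om\chi^4\Bigl(\xi^2+\frac{\omega^2}{\eps\kappa}\Bigr)dx.
$$
The noise vanishes on the support of $\chi$. Testing the equations with $\chi^4\xi$ and $\chi^4\omega/(\eps\kappa)$ and applying Young's inequality, we get, along every path,
$$
\tfrac12e_\pm'+\tfrac12\int\sigma\chi^4|\nabla\xi|^2+\frac\gamma\kappa\int\chi^4\omega^2
\le8\int_{D_{2h}\setminus D_0}\chi^2\xi^2-\int\chi^4\bigl(f(v)-f(v_\pm)\bigr)\xi.
$$

On $D_{2h}\setminus D_0$ we use $(f(v)-f(v_\pm))\xi\ge\frac12\xi^4+\xi^2-C$ and $8\chi^2\xi^2\le\frac12\chi^4\xi^4+32$. This layer contributes at most $Ch-\int_{D_{2h}\setminus D_0}\chi^4\xi^2$. On $D_0$ we use $(f(v)-f(v_\pm))\xi\ge c\xi^2-C|\xi|^{10/3}$ and the Gagliardo--Nirenberg inequality
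$$
\int_{D_0}|\xi|^{10/3}\,dx\le C\norm{\xi}_{L^2(D_0)}^{4/3}\norm{\xi}_{H^1(D_0)}^2.
$$
Hence there is $e_0>0$, independent of $h$, such that $e_\pm'\le-ce_\pm+Ch$ as long as $e_\pm\le2e_0$.

Decrease $e_0$, independently of $h$, so that the closed sets $\{e_+\le e_0\}$ and $\{e_-\le e_0\}$ are disjoint. Then fix $h$ with $Ch<ce_0$. Both sets are forward invariant and contain a constant state. By Lemma \ref{lem:lyap}, each carries an invariant measure.

Finally, let $\rho$ be smooth on $\overline\Om$, positive in $\Om$ and zero on $\partial\Om$. For every small $\delta>0$, the tensors $M_i=2\sigma\Id$ and $M_e=2\sigma(\Id+\delta\rho\,\mathrm{diag}(1,-1,0))$ satisfy (\textbf{EL}) with $Z=\emptyset$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ar} N. Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order, \emph{J. Math. Pures Appl.} 36 (1957).
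\bibitem{AW} J.-M. Aza\"is and M. Wschebor, \emph{Level Sets and Extrema of Random Processes and Fields}, Wiley, 2009.
\bibitem{BK} M. Bendahmane and K. H. Karlsen, Stochastically forced cardiac bidomain model, \emph{Stochastic Process. Appl.} 129 (2019); arXiv:1803.08537.
\bibitem{BM} S. Bonaccorsi and E. Mastrogiacomo, Analysis of the stochastic FitzHugh--Nagumo system, arXiv:0801.2325.
\bibitem{BCP} Y. Bourgault, Y. Coudi\`ere and C. Pierre, Existence and uniqueness of the solution for the bidomain model used in cardiac electrophysiology, \emph{Nonlinear Anal. Real World Appl.} 10 (2009).
\bibitem{BS} O. Butkovsky and M. Scheutzow, Couplings via comparison principle and exponential ergodicity of SPDEs in the hypoelliptic setting, arXiv:1907.03725.
\bibitem{CXZ} Y. Chen, S. Xiang and Z. Zhang, Exponential mixing for nonlinear Schr\"odinger equations perturbed by bounded degenerate noise, arXiv:2604.05911.
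\bibitem{CPS} P. Colli Franzone, L. F. Pavarino and S. Scacchi, \emph{Mathematical Cardiac Electrophysiology}, Springer, 2014.
\bibitem{DZ} G. Da Prato and J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed., Cambridge University Press, 2014.
\bibitem{FS} P. Friz and A. Shekhar, Doob--Meyer for rough paths, \emph{Bull. Inst. Math. Acad. Sin.} 8 (2013).
\bibitem{GMMP} T. Geb\"ack, O. Misiats, I. Motschan Ulander and I. Pettersson, Long-time behavior of a nonlocal and non-monotone SPDE-ODE system arising in electrophysiology, arXiv:2604.11260.
\bibitem{GS} J. H. Goldwyn and E. Shea-Brown, The what and where of adding channel noise to the Hodgkin--Huxley equations, \emph{PLoS Comput. Biol.} 7 (2011).
\bibitem{HM06} M. Hairer and J. C. Mattingly, Ergodicity of the 2D Navier--Stokes equations with degenerate stochastic forcing, \emph{Ann. of Math.} 164 (2006).
\bibitem{HM08} M. Hairer and J. C. Mattingly, Spectral gaps in Wasserstein distances and the 2D stochastic Navier--Stokes equations, \emph{Ann. Probab.} 36 (2008).
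\bibitem{HM11} M. Hairer and J. C. Mattingly, A theory of hypoellipticity and unique ergodicity for semilinear stochastic PDEs, \emph{Electron. J. Probab.} 16 (2011).
\bibitem{HP} M. Hairer and N. S. Pillai, Regularity of laws and ergodicity of hypoelliptic SDEs driven by rough paths, \emph{Ann. Probab.} 41 (2013).
\bibitem{HHS} M. Hieber, A. Hussein and M. Saal, Global strong well-posedness of the stochastic bidomain equations with FitzHugh--Nagumo transport, arXiv:2002.03960.
\bibitem{HMS} M. Hieber, O. Misiats and O. Stanzhytskyi, On the bidomain equations driven by stochastic forces, \emph{Discrete Contin. Dyn. Syst.} 40 (2020).
\bibitem{HH} A. L. Hodgkin and A. F. Huxley, A quantitative description of membrane current and its application to conduction and excitation in nerve, \emph{J. Physiol.} 117 (1952).
\bibitem{HLT} R. H\"opfner, E. L\"ocherbach and M. Thieullen, Ergodicity and limit theorems for degenerate diffusions with time periodic drift. Applications to a stochastic Hodgkin--Huxley model, arXiv:1503.01648.
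\bibitem{KMS} O. Kapustyan, O. Misiats and O. Stanzhytskyi, Strong solutions and asymptotic behavior of bidomain equations with random noise, arXiv:2111.06485.
\bibitem{KNS} S. Kuksin, V. Nersesyan and A. Shirikyan, Exponential mixing for a class of dissipative PDEs with bounded degenerate noise, \emph{Geom. Funct. Anal.} 30 (2020).
\bibitem{Lerma} C. Lerma, T. Krogh-Madsen, M. Guevara and L. Glass, Stochastic aspects of cardiac arrhythmias, \emph{J. Stat. Phys.} 128 (2007).
\bibitem{LLS} R. Liu, K. Lu and L. Shi, Polynomial mixing for the 3D damped cubic nonlinear Schr\"odinger equation with degenerate noise, arXiv:2609.08645.
\bibitem{LXZ} Z. Liu, S. Xiang and Z. Zhang, Exponential mixing for the stochastic Allen--Cahn equation with localized white noise, arXiv:2605.06009.
\bibitem{MP} J. C. Mattingly and \'E. Pardoux, Malliavin calculus for the stochastic 2D Navier--Stokes equation, \emph{Comm. Pure Appl. Math.} 59 (2006).
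\bibitem{Ner} V. Nersesyan, The complex Ginzburg--Landau equation perturbed by a force localised both in physical and Fourier spaces, arXiv:2103.06493.
\bibitem{RP} I. Ratas and K. Pyragas, Effect of high-frequency stimulation on nerve pulse propagation in the FitzHugh--Nagumo model, \emph{Nonlinear Dynam.} 67 (2012).
\bibitem{SRW} N. G. Sepulveda, B. J. Roth and J. P. Wikswo, Current injection into a two-dimensional anisotropic bidomain, \emph{Biophys. J.} 55 (1989).
\bibitem{Tung} L. Tung, \emph{A Bi-domain Model for Describing Ischemic Myocardial D-C Potentials}, Ph.D. thesis, MIT, 1978.
\end{thebibliography}

\end{document}
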